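\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\D}{\mathcal D}
\newcommand{\Y}{\mathcal Y}
\newcommand{\V}{\mathcal V}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\begin{center}{\Large\bf
The regular representation, square-zero extensions\\[2pt]
and Frenkel-Zhu's fusion rule theorem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
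Li's identification of the top level of the regular representation is
derived from one polynomial identity. The Frenkel-Zhu fusion rule theorem is
obtained by applying Zhu's existence theorem to a square-zero extension of
the vertex operator algebra. Short proofs of the existence theorem and of
the module axioms for the regular representation are included.
\end{abstract}

\section{Introduction}

The top level of an $\N$-graded module for a vertex operator algebra $V$
is a module for Zhu's associative algebra $A(V)$, and every $A(V)$-module
arises in this way [Z]. We call the second statement Zhu's existence theorem.
Frenkel and Zhu [FZ] attached an $A(V)$-bimodule $A(W)$ to each $V$-module
$W$ in order to describe intertwining operators. As corrected by Li [Li1],
their theorem reads
\begin{equation}\label{efz}
\V^{F(U_2)'}_{W\,F(U_1)}\cong
\Hom_{A(V)}\bigl(A(W)\otimes_{A(V)}U_1,\,U_2^*\bigr),
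\end{equation}
where $F(U)$ is the universal $V$-module with top level $U$.

The difficulty in (\ref{efz}) is to produce an intertwining operator from
its top level. This is done by generators and relations in [Li1], [HY] and
[T], and by a recursion for correlation functions in [Liu]. The work closest
to ours is [Li3]. Its central result (Proposition 3.8 and Theorem 3.9 there)
is the equality of $A(V)\otimes A(V)$-modules
\begin{equation}\label{etop}
\Omega(\D_{P(z)}(W,U))=\Hom(A(W,z),U),
\end{equation}
where $\D_{P(z)}(W,U)$ is the regular representation with coefficients in $U$.
The fusion rule theorem (Theorem 4.14 and Corollary 4.17 there) is deduced
from (\ref{etop}) and two theorems of [Li2]: the regular representation is a
weak $V\otimes V$-module, and homomorphisms into it correspond to intertwining
operators. (See [GY] for a recent variant of this correspondence.)

Our aim is to give simpler proofs of both (\ref{etop}) and (\ref{efz}).
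For (\ref{etop}), we observe that $f$ vanishes on $O(W,z)$ exactly when all
the series $(1-z/x)^{\wt v}f(Y(v,1/x)w)$ are polynomials, and that the two
products of Frenkel and Zhu are given by their values at $0$ and $z$.
The single identity (\ref{ekey}) then yields the equality of spaces and
both actions, in place of the residue calculations of [Li3].

For (\ref{efz}), we follow an analogy with associative algebras. If $N$ is a
bimodule for an algebra $A$, a bimodule map $N\to\Hom(E_1,E_2)$ amounts to an
action of the square-zero extension $A\oplus N$ on $E_1\oplus E_2$ by
triangular matrices. We form a square-zero extension of $V$ and apply Zhu's
existence theorem to it. The required intertwining operator is a corner of the
resulting module action, from which it inherits the Jacobi identity
(Theorem \ref{tfz}). Thus no separate construction of intertwining operators
is needed. This argument uses neither $V\otimes V$-modules, nor (\ref{etop}),
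nor the correspondence of [Li2]. The extension is a standard construction
[LL], but we have not seen it used for this purpose.

The existence theorem is known for graded vertex algebras (see [DK]). So that
the difficulty is not left in a reference, we prove it, following Li's idea
[Li3] of realizing the module inside $\Hom(V,U)$. The same short argument with
rational functions gives the module structure in (\ref{etop}). We assume only
the basic identities for vertex operators, contragredient modules and
intertwining operators ([FHL], [HL], [LL]), and the elementary properties of
$A(V)$ and $A(W)$ recalled in Section 3. We do not assume that $V$ is rational
or that its weights are nonnegative.

Section 2 constructs the modules $\D(W,U)$. Section 3 proves (\ref{etop})
and the existence theorem, and Section 4 proves (\ref{efz}).

\section{Re-expansion and the weak modules $\D(W,U)$}

In this section we show that the module axioms survive when matrix
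coefficients are re-expanded at another point. Notation is as in [FHL] and
[LL]. Modules for a vertex algebra are weak modules, with no grading assumed.
For a vertex operator algebra we set
$$Y^o(v,x)=Y(e^{xL(1)}(-x^{-2})^{L(0)}v,x^{-1}).$$
On any weak module, $(Y^o)^o=Y$, and $Y^o$ satisfies the opposite Jacobi
identity, that is, the Jacobi identity with the order of each product of two
operators reversed ([FHL], Sections 5.2 and 5.3; [HL]).

The following form of the axioms is well known (cf.\ [LTW]).

\begin{lem}\label{laxioms}
Let $V$ be a vertex algebra and $T(\cdot,x):V\to\Hom(W,W((x)))$ a linear map
with $T({\bf 1},x)=1$. Then $(W,T)$ is a $V$-module if and only if for
$u,v\in V$ there is $N\in\N$ such that, for all $w\in W$,
\begin{align}
(x-y)^NT(u,x)T(v,y)w&=(x-y)^NT(v,y)T(u,x)w,\label{eloc}\\
\bigl((x-y)^NT(u,x)T(v,y)w\bigr)\big|_{x=y+t}&=t^NT(Y(u,t)v,y)w.\label{eass}
\end{align}
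These identities also hold for $T=Y^o$ on a weak module for a vertex
operator algebra.
\end{lem}

\begin{proof}
The Jacobi identity implies (\ref{eloc}). Given (\ref{eloc}), its two sides
have exponents bounded below in both $x$ and $y$. The two sides of the Jacobi
identity, multiplied by $t^N$, are then $x^{-1}\delta(\frac{y+t}{x})$ times
the two sides of (\ref{eass}). For $Y^o$ the same applies to the opposite
Jacobi identity, with exponents bounded above.
\end{proof}

Fix $z\in\C^\times$ and a vector space $U$, and put
$R=\C[x,x^{-1},(x-z)^{-1}]$. For $g\in U\otimes R$ and $\alpha\in\{0,z\}$, let
$\iota_\alpha g\in U((x))$ be the expansion of $g(\alpha+x)$ at $x=0$. Let
$\iota_\infty g\in U((x^{-1}))$ be the expansion of $g$ at infinity. These maps
are injective and compatible with products and derivatives. We treat two cases
together, $W$ being a weak $V$-module in each:
\begin{itemize}
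\item[(I)] $V$ is a vertex algebra, $T=Y$, $p=0$ and $S=\{z\}$;
\item[(II)] $V$ is a vertex operator algebra, $T=Y^o$, $p=\infty$ and
$S=\{0,z\}$.
\end{itemize}
The fusion rule theorem will need only case (I).

\begin{de}\label{dD}
The space $\D(W,U)$ consists of the maps $f\in\Hom(W,U)$ with the following
property. For each $v\in V$ there is $k\in\N$ such that, for every $w\in W$,
$$fT(v,x)w=\iota_p\,g_{v,w}$$
for some $g_{v,w}\in U\otimes R$ with poles of order at most $k$ at the two
points of $\{0,z,\infty\}\setminus\{p\}$. For $\alpha\in S$, define
$Y_\alpha(v,x)f\in\Hom(W,U)((x))$ by
$$(Y_\alpha(v,x)f)(w)=\iota_\alpha\,g_{v,w}.$$
\end{de}

In case (II) this is the space $\D_{P(z)}(W,U)$ of [Li2] and [Li3], with
$Y^L=Y_z$ and $Y^R=Y_0$. Functionals as in case (I) appear in [Li4].

\begin{prop}\label{pD}
For each $\alpha\in S$, the pair $(\D(W,U),Y_\alpha)$ is a weak $V$-module.
In case (II) the two actions commute, so that $\D_{P(z)}(W,U)$ is a weak
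$V\otimes V$-module under $Y^L\otimes Y^R$.
\end{prop}

\begin{proof}
Fix $f\in\D(W,U)$ and $u,v\in V$. Take $N$ as in Lemma \ref{laxioms}, and take
$k$ as in Definition \ref{dD}, valid for both $u$ and $v$. Put $\xi=x$ and
$q(x)=x^{-2}(x-z)$ in case (I), and $\xi=x^{-1}$ and $q(x)=x(x-z)$ in case (II).
The bound on poles says that $q(x)^kfT(u,x)$ and $q(x)^kfT(v,x)$ contain no
positive powers of $\xi$. Hence in
$$q(x)^kq(y)^k(x-y)^NfT(u,x)T(v,y)w$$
the exponents of $\xi$ are at most $N$. By (\ref{eloc}) they are also bounded
below, and the same statements hold in the variable $y$. So this series is a
Laurent polynomial, and
\begin{equation}\label{eG}
(x-y)^NfT(u,x)T(v,y)w=(x-y)^NfT(v,y)T(u,x)w=(\iota_p\otimes\iota_p)G_w,
\end{equation}
where $G_w(x,y)\in U\otimes R\otimes R$ has, in each variable, poles of order
at most $k+N$ away from $p$.

Let $\beta\in S$. Re-expanding at $\beta$ the coefficient of each power of $x$
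in (\ref{eG}), we get
\begin{equation}\label{ehalf}
(x-\beta-y)^N\,(Y_\beta(v,y)f)(T(u,x)w)=(\iota_p\otimes\iota_\beta)G_w
\end{equation}
in $U((\xi))((y))$. Now $x-\beta-y$ is a unit of $R[[y]]$. Dividing by its
$N$th power shows that each $y$-coefficient of $(Y_\beta(v,y)f)(T(u,x)w)$ lies
in $\iota_p(U\otimes R)$, with pole orders away from $p$ bounded independently
of $w$. As $u$ is arbitrary, $Y_\beta(v,y)f\in\D(W,U)((y))$.

We may therefore re-expand each $y$-coefficient of (\ref{ehalf}) at
$\alpha\in S$:
\begin{equation}\label{efull}
(\alpha-\beta+x-y)^N\,(Y_\alpha(u,x)Y_\beta(v,y)f)(w)
=(\iota_\alpha\otimes\iota_\beta)G_w.
\end{equation}
By the symmetry of (\ref{eG}), this also holds with the two operators in the
opposite order. If $\alpha\ne\beta$, the first factor is a unit of $\C[[x,y]]$,
so the two actions commute. If $\alpha=\beta$, we obtain (\ref{eloc}) for
$Y_\alpha$. Finally, (\ref{eass}) for $T$ and the injectivity of $\iota_p$ give
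$$G_w(y+t,y)=\sum_{n\in\Z}t^{N-n-1}g_{u_nv,w}(y),$$
as series in $t$ with coefficients in $U\otimes R$. Applying $\iota_\alpha$
and using (\ref{efull}), we obtain (\ref{eass}) for $Y_\alpha$. Since
$Y_\alpha({\bf 1},x)=1$, Lemma \ref{laxioms} applies.
\end{proof}

\section{Zhu's $A(V)$-theory and the top level of $\D_{P(z)}(W,U)$}

In this section we restate the definition of $A(W,z)$ in terms of polynomials,
and deduce (\ref{etop}) and the existence theorem.

Let $V$ be a vertex operator algebra and $W$ a weak $V$-module. For $v\in V$ of
weight $d$ and $w\in W$, set
\begin{align*}
v*w&=(-z)^{-d}\Res_y\,y^{-1}(1-zy)^{d}\,Y(v,y)w,\\
w*v&=(-z)^{-d}\Res_y\,y^{-1}(1-zy)^{d-1}Y(v,y)w.
\end{align*}
Let $O(W,z)$ be the span of the vectors $\Res_y\,y^{-2}(1-zy)^dY(v,y)w$, and put
$A(W,z)=W/O(W,z)$. We omit $z$ when $z=-1$.

We recall the following from [Z] and [FZ] (see also [DLM]). On $A(V)$ the two
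products induce the same associative multiplication, with identity ${\bf 1}$
and central element $\omega$. The map $\theta=e^{L(1)}(-1)^{L(0)}$ induces an
anti-automorphism of $A(V)$, with $\theta^2=1$ and $\theta\omega=\omega$.
The two products make $A(W)$ an $A(V)$-bimodule. The same holds for $A(W,z)$,
which is $A(W)$ for the rescaled action $Y(c^{L(0)}v,cx)$, $c=-1/z$. Lastly,
$$\Omega(W)=\{w\in W\mid x^{\wt v}Y(v,x)w\in W[[x]]
\text{ for homogeneous }v\in V\}$$
is an $A(V)$-module on which $v$ acts as $o(v)=v_{\wt v-1}$.
We let $A(V)\otimes A(V)$ act on $\Hom(A(W,z),U)\subset\Hom(W,U)$ by
\begin{equation}\label{eaction}
((a_1\otimes a_2)f)(w)=f(\theta(a_2)*w*a_1).
\end{equation}

For $v$ of weight $d$, define
\begin{equation}\label{eP}
P(v,x)=(1-z/x)^d\,Y(v,1/x)\in\Hom(W,W((x^{-1}))),
\end{equation}
and extend $P$ to $v\in V[x]$ by $\C[x]$-linearity.

\begin{lem}\label{lpoly}
A map $f\in\Hom(W,U)$ vanishes on $O(W,z)$ if and only if $fP(v,x)w\in U[x]$
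for all $v\in V$ and $w\in W$. In that case, for $v$ of weight $d$, this
polynomial takes the value $(-z)^df(v*w)$ at $x=0$ and the value
$(-z)^df(w*v)$ at $x=z$.
\end{lem}

\begin{proof}
The coefficient of $x^{-n}$ in $P(v,x)w$ is
$r_n(v)=\Res_y\,y^{-n-1}(1-zy)^dY(v,y)w$, and $O(W,z)$ is spanned by the
vectors $r_1(v)$ as $v$ and $w$ vary. Integration by parts, as in [Z], gives
$$r_n(L(-1)v)=(n+1)r_{n+1}(v)+z(d-n)r_n(v).$$
Hence $r_n(v)\in O(W,z)$ for all $n\ge1$, which proves the first assertion.
For the second, note that $(-z)^d\,v*w=r_0(v)$ and
$(-z)^d\,w*v=\sum_{j\ge0}z^jr_{-j}(v)$.
\end{proof}

\begin{thm}\label{ttop}
For every weak $V$-module $W$, vector space $U$ and $z\in\C^\times$, we have
$\Omega(\D_{P(z)}(W,U))=\Hom(A(W,z),U)$ as $A(V)\otimes A(V)$-modules.
\end{thm}

\begin{proof}
An element $f$ lies in $\Omega$ for $V\otimes V$ if and only if it lies in
$\Omega$ for both $Y^L$ and $Y^R$. Indeed, in the latter case
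$x^{\wt u}y^{\wt v}Y^L(u,x)Y^R(v,y)f$ has no negative powers of $y$ and, by
commutativity, none of $x$. Thus the condition is that, for $v$ of any weight
$d\in\Z$, the function $x^d(x-z)^dg_{v,w}(x)$ is regular at $0$ and $z$.
In other words, with $(x-z)^d$ expanded at infinity,
\begin{equation}\label{eQ}
Q_{v,w}(x):=x^d(x-z)^dfY^o(v,x)w\in U[x]
\quad\text{for all homogeneous $v$ and all $w$}.
\end{equation}
For $f\in\Hom(W,U)$, condition (\ref{eQ}) already implies
$f\in\D_{P(z)}(W,U)$.

Since $L(1)^iv$ has weight $d-i$, we have
\begin{equation}\label{ekey}
x^d(x-z)^d\,Y^o(v,x)=P\bigl(e^{(x-z)L(1)}(-1)^{L(0)}v,\,x\bigr),
\end{equation}
both sides being $(-1)^d(1-z/x)^d\sum_{i\ge0}\frac{x^i}{i!}Y(L(1)^iv,1/x)$.
The operator $e^{(x-z)L(1)}(-1)^{L(0)}$ is a $\C[x]$-linear automorphism of
$V[x]$. So (\ref{eQ}) holds if and only if all the series $fP(v,x)w$ are
polynomials, that is, if and only if $f$ vanishes on $O(W,z)$.

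For such $f$, the two actions of $v$ are given by the coefficients of $x^{-d}$
in $\iota_zg_{v,w}$ and $\iota_0g_{v,w}$. Evaluating by (\ref{ekey}) and Lemma
\ref{lpoly}, we find
\begin{align*}
(o^L(v)f)(w)&=z^{-d}Q_{v,w}(z)=f(w*v),\\
(o^R(v)f)(w)&=(-z)^{-d}Q_{v,w}(0)
=(-1)^d\sum_{i\ge0}\frac1{i!}f\bigl((L(1)^iv)*w\bigr)=f(\theta(v)*w).
\end{align*}
This is the action (\ref{eaction}).
\end{proof}

From now on $z=-1$. Let $B$ be a $\Z$-graded vertex algebra, so that
$\deg{\bf 1}=0$ and the mode $a_n$ has degree $\deg a-n-1$. For a vector space
$E$, a linear map $\rho:B\to\End E$ and homogeneous $a,b\in B$, put
$$P_{a,b}(x)=(1+1/x)^{\deg a}\rho(Y(a,1/x)b),$$
and consider the condition
\begin{equation}\label{erep}
P_{a,b}\text{ is a polynomial},\qquad P_{a,b}(0)=\rho(a)\rho(b),\qquad
P_{a,b}(-1)=\rho(b)\rho(a).
\end{equation}
By Lemma \ref{lpoly}, this holds when $B=V$ and $\rho$ is the action on an
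$A(V)$-module. The next proposition is therefore Zhu's existence theorem.

\begin{prop}\label{pzhu}
Suppose that $\rho({\bf 1})=1$ and that {\rm(\ref{erep})} holds for all
homogeneous $a,b\in B$. Then there is an $\N$-graded $B$-module $M$ with
$M(0)=E$, such that $a_{\deg a-1}$ acts on $E$ as $\rho(a)$.
\end{prop}

\begin{proof}
Embed $E$ in $\Hom(B,E)$ by $f_e(b)=\rho(b)e$. For $a$ of degree $d$,
$$f_eY(a,x)b=\iota_0\bigl((1+x)^{-d}P_{a,b}(1/x)e\bigr).$$
The poles at $-1$ and $\infty$ have order at most $|d|$, so $f_e$ lies in the
$B$-module $\D(B,E)$ of case (I). Re-expanding at $-1$ gives
$$(Y_{-1}(a,x)f_e)(b)\in x^{-d}\bigl(\rho(b)\rho(a)e+xE[[x]]\bigr).$$
Thus $a_nf_e=0$ for $n\ge d$, and $a_{d-1}f_e=f_{\rho(a)e}$.

To obtain a grading, let $a_n$ act on $\D(B,E)[s,s^{-1}]$ as $a_ns^{d-n-1}$.
This is a $B$-module graded by powers of $s$, because each component of the
Jacobi identity is homogeneous. Let $M$ be the submodule generated by $Es^0$.
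The commutator formula lets us move modes of nonpositive degree to the right,
and these preserve $Es^0$. So $M$ is spanned by products of modes of positive
degree applied to $Es^0$, and it has the required properties.
\end{proof}

\section{Square-zero extensions and Frenkel-Zhu's fusion rule theorem}

In this section we deduce (\ref{efz}) from Proposition \ref{pzhu}.

For an $A(V)$-module $U$, let $F(U)$ be the $\N$-graded weak $V$-module
generated by $U$ in degree $0$, subject only to the relations that modes of
negative degree annihilate $U$ and that $o(v)$ acts on $U$ as $v$ [DLM].
By construction, for any weak module $M$, an $A(V)$-homomorphism
$U\to\Omega(M)$ extends uniquely to a $V$-homomorphism $F(U)\to M$.
Proposition \ref{pzhu} then shows that $F(U)(0)=U$. The contragredient
$M'=\bigoplus_nM(n)^*$ of an $\N$-graded weak module $M$ is an $\N$-graded weak
module under the transpose of $Y^o$. Its top level is $M(0)^*$, where the dual
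of an $A(V)$-module carries the action $(a\lambda)(u)=\lambda(\theta(a)u)$.

Throughout, $W$ is a generalized $V$-module, that is, a weak module on which
$L(0)$ is semisimple. We fix $A(V)$-modules $U_1,U_2$ on which $\omega$ acts by
scalars $h_1,h_2$; by Schur's lemma this covers all finite-dimensional
irreducible modules. Put $W_i=F(U_i)$, so that $W_i(n)$ has weight $h_i+n$.
We write $\V^{W_2'}_{WW_1}$ for the space of intertwining operators of type
$\binom{W_2'}{W\,W_1}$. We identify the right side of (\ref{efz}) with the
space of bimodule homomorphisms $\varphi:A(W)\to\Hom(U_1,U_2^*)$.

The Jacobi identity for an operator $\Y$ of this type gives
$[L(0),\Y(w,x)]=\Y(L(0)w,x)+x\Y(L(-1)w,x)$. Hence, given the Jacobi identity,
the $L(-1)$-derivative property is equivalent to
\begin{equation}\label{ehom}
\la\Y(w,x)w_1,w_2\ra\in\C\,x^{\wt w_2-\wt w-\wt w_1}
\quad\text{for homogeneous }w,w_1,w_2
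\end{equation}
(cf.\ [FHL], [T]). In particular, for $\Y\in\V^{W_2'}_{WW_1}$ we may define
$\varphi_\Y:W\to\Hom(U_1,U_2^*)$ by
$$\la\varphi_\Y(w)u_1,u_2\ra=\la\Y(w,1)u_1,u_2\ra.$$
We begin with the easy half of the theorem, which is due to [FZ] and [Li1].

\begin{lem}\label{leasy}
The map $\varphi_\Y$ induces a bimodule homomorphism on $A(W)$, and it
determines $\Y$.
\end{lem}

\begin{proof}
Write $I(w)=\Y(w,1):W_1\to W_2^*$. For $m,n\in\Z$, the Jacobi identity gives
$$I\bigl(\Res_x\,x^n(1+x)^mY(v,x)w\bigr)=\sum_{i\ge0}(-1)^i\binom ni
\bigl(v_{m+n-i}I(w)-(-1)^nI(w)v_{m+i}\bigr).$$
Let $v$ have weight $d$. The mode $v_k$ annihilates $U_1$ if $k\ge d$, and its
image is orthogonal to $U_2$ if $k\le d-2$. So the choices $(m,n)=(d,-2)$,
$(d,-1)$ and $(d-1,-1)$ give
$$\varphi_\Y(O(W))=0,\qquad \varphi_\Y(v*w)=o(v)\varphi_\Y(w),\qquad
\varphi_\Y(w*v)=\varphi_\Y(w)o(v).$$

Suppose that $\varphi_\Y=0$. The case $n=0$ shows that $[v_m,I(w)]\in I(W)$.
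Since $W_1$ is obtained from $U_1$ by applying modes of positive degree, moving
these to the left shows that $I(W)W_1$ is orthogonal to $U_2$. The span of
$I(W)W_1$ is stable under all modes, so its annihilator in $W_2$ is a
submodule. This submodule contains $U_2$, hence equals $W_2$.
By (\ref{ehom}), $\Y=0$.
\end{proof}

Next we recall the square-zero extension ([LL], Section 4.8).

\begin{lem}\label{lext}
Let $X$ be a weak $V$-module with an operator $\partial$ such that
$[\partial,Y(v,x)]=\frac d{dx}Y(v,x)$ for $v\in V$. Extend the action of $V$
on $B=V\oplus X$ by
$$Y(b,x)v=e^{x\partial}Y(v,-x)b,\qquad Y(b,x)b'=0\qquad(v\in V,\ b,b'\in X).$$
Then $B$ is a vertex algebra with translation operator $L(-1)\oplus\partial$.
\end{lem}

\begin{proof}
The vacuum and translation axioms are immediate. The only case of locality
to check is that of $Y(v,x)$ and $Y(b,y)$ acting on $u\in V$. The two products
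are $e^{y\partial}Y(v,x-y)Y(u,-y)b$ and $e^{y\partial}Y(Y(v,x)u,-y)b$.
By weak associativity on $X$, they agree after multiplication by $(x-y)^N$,
where $N\in\N$ is such that $v_nb=0$ for $n\ge N$.
\end{proof}

\begin{thm}\label{tfz}
The map $\Y\mapsto\varphi_\Y$ is a linear isomorphism
$$\V^{F(U_2)'}_{W\,F(U_1)}\longrightarrow
\Hom_{A(V)}\bigl(A(W)\otimes_{A(V)}U_1,\,U_2^*\bigr).$$
\end{thm}

\begin{proof}
Both sides turn direct sums in $W$ into products, so we may assume that the
weights of $W$ lie in one coset $h+\Z$. By Lemma \ref{leasy}, it remains to
realize a given bimodule homomorphism $\varphi:A(W)\to\Hom(U_1,U_2^*)$.

{\em The extension.} By (\ref{ehom}), the exponents of $x$ in $\Y$ must lie in
$-\kappa+\Z$, where $\kappa=h+h_1-h_2$. To compensate for this, take
$$X=W\otimes t^\kappa\C[t,t^{-1}],\qquad \partial=L(-1)+\frac d{dt},\qquad
\deg(wt^\gamma)=\wt w-\gamma+h_1-h_2,$$
with $V$ acting on the first factor. Then $B=V\oplus X$ is a $\Z$-graded vertex
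algebra. On $E=U_1\oplus U_2^*$ define
$$\rho(v)=\begin{pmatrix}o(v)&0\\0&o(v)\end{pmatrix},\qquad
\rho(wt^\gamma)=\begin{pmatrix}0&0\\ \varphi(w)&0\end{pmatrix}.$$
Condition (\ref{erep}) holds on $V\times V$ and on $V\times X$ by Lemma
\ref{lpoly}, and on $X\times X$ because all its terms vanish.

For $X\times V$ we use skew symmetry, as in Lemma 2.1.3 of [Z]. Since
$\omega*w-w*\omega=(L(-1)+L(0))w$, we have
$\varphi(L(-1)w)=(h_2-h_1-\wt w)\varphi(w)$. For homogeneous $b\in X$ this says
that $\rho(\partial b)=-(\deg b)\rho(b)$, whence
$\rho(e^{x\partial}b)=(1+x)^{-\deg b}\rho(b)$. With $y=-x/(1+x)$, it follows that
\begin{align*}
(1+x)^{\deg b}\rho(Y(b,x)v)
&=\sum_{n\in\Z}(-x)^{-n-1}(1+x)^{n+1-\wt v}\rho(v_nb)\\
&=(1+y)^{\wt v}\rho(Y(v,y)b).
\end{align*}
As $1/y=-1-1/x$, we get $P_{b,v}(x)=P_{v,b}(-1-x)$. This substitution exchanges
$0$ and $-1$, so (\ref{erep}) for $(b,v)$ follows from (\ref{erep}) for $(v,b)$.
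Proposition \ref{pzhu} now gives an $\N$-graded $B$-module $M$ with $M(0)=E$.

{\em The corner.} Regard $M$ as a weak $V$-module. The natural
$A(V)$-homomorphisms $U_1\to E$ and $U_2\to E^*$ extend to $V$-homomorphisms
$j:W_1\to M$ and $W_2\to M'$. The transpose of the second restricts to a
$V$-homomorphism $\pi:M\to W_2'$. Set
$$\Y(w,x)=x^{-\kappa}\,\pi\circ Y_M(wt^\kappa,x)\circ j.$$
Lower truncation and the Jacobi identity for $\Y$ are those of $Y_M$, composed
with $\pi$ and $j$. Since these two maps preserve degrees and
$\deg(wt^\kappa)=\wt w-h$, the series $\la\Y(w,x)w_1,w_2\ra$ for
$w_i\in W_i(n_i)$ is a multiple of $x^{n_2-n_1-\wt w+h-\kappa}$.
This is (\ref{ehom}), so $\Y$ is an intertwining operator. Finally,
$\varphi_\Y(w)$ is the lower left entry of $\rho(wt^\kappa)$, namely
$\varphi(w)$.
\end{proof}

We obtain the fusion rule formula in the form of Corollary 4.17 of [Li3].

\begin{coro}\label{cfz}
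Let $W$ be a $V$-module, and let $M_1,M_2$ be irreducible $V$-modules for which
$F(M_1(0))$ and $F(M_2(0)^*)$ are irreducible. Then
$$\dim\V^{M_2}_{WM_1}
=\dim\Hom_{A(V)}\bigl(A(W)\otimes_{A(V)}M_1(0),\,M_2(0)\bigr).$$
The hypothesis on $F$ is automatic if all lowest weight generalized
$V$-modules are completely reducible.
\end{coro}

\begin{proof}
Take $U_1=M_1(0)$ and $U_2=M_2(0)^*$. The natural maps $F(U_1)\to M_1$ and
$F(U_2)\to M_2'$ are nonzero maps between irreducible modules, hence
isomorphisms, and Theorem \ref{tfz} applies. For the last assertion, $U_i$ is
irreducible, so each proper submodule of $F(U_i)$ has zero top level. Thus
$F(U_i)$ is not a sum of proper submodules.
\end{proof}

Theorem 4.14 and Corollary 4.16 of [Li3] list the three modules in a different
order. To pass to that order we use the two standard symmetries of
intertwining operators ([FHL], Sections 5.4 and 5.5; [HL]). If $W$ has weights
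in $h+\N$, the formulas
\begin{align*}
\la\Y^a(w_1,x)w,w_2\ra
&=\la\Y(e^{xL(1)}e^{-\pi iL(0)}x^{-2L(0)}w_1,x^{-1})w_2,w\ra,\\
\Y^\sharp(w,x)w_1&=e^{xL(-1)}\Y^a(w_1,e^{-\pi i}x)w
\end{align*}
define isomorphisms $\V^{W'}_{W_1W_2}\to\V^{W_2'}_{W_1W}\to\V^{W_2'}_{WW_1}$.
Their inverses are given by the same formulas with $\pi i$ in place of
$-\pi i$. The cited proofs need finite-dimensional weight spaces only to
identify a module with its double dual, and no double dual occurs here. Lower
truncation follows from homogeneity, since the weights are bounded below.

\begin{coro}\label{cli}
Let $W$ be a lowest weight generalized $V$-module. The formula
$\la\psi_\Y(u_1\otimes u_2),w\ra=\la\Y(u_1,e^{\pi i})u_2,w\ra$ defines a linear
isomorphism
$$\V^{W'}_{F(U_1)F(U_2)}\longrightarrow
\Hom_{A(V)\otimes A(V)}(U_1\otimes U_2,\,A(W)^*),\qquad\Y\mapsto\psi_\Y.$$
\end{coro}

\begin{proof}
By (\ref{eaction}), the target here and the target in Theorem \ref{tfz} are
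both the space of trilinear forms $\tau$ on $A(W)\times U_1\times U_2$ with
$\tau(w,a_1u_1,a_2u_2)=\tau(\theta(a_2)*w*a_1,u_1,u_2)$.
Since $L(1)$ annihilates $U_1$ and $U_2$,
$$\la\Y^\sharp(w,1)u_1,u_2\ra=e^{\pi ih_1}\la\Y(u_1,e^{\pi i})u_2,w\ra.$$
Thus $\psi_\Y=e^{-\pi ih_1}\varphi_{\Y^\sharp}$, and Theorem \ref{tfz} applies.
\end{proof}

\end{document}
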